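\documentclass[12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Switching makes all irrational and all multiple eigenvalues main}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbari, Fran\c{c}a, Ghasemian, Javarsineh and de Lima conjectured that every connected graph other than $K_2$ and $K_4-e$ has a switching in which all eigenvalues are main. For a graph with $d$ distinct eigenvalues, the best result so far left $O(d/(\log d)^{1/4})$ of them non-main.
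We show that every graph has a switching in which each non-main eigenvalue is a simple integer eigenvalue, and there are fewer than $4d^{2/3}$ of these.
For planar graphs, $C_4$-free graphs and integral graphs, we bound the number of non-main eigenvalues by an absolute constant.
We prove the conjecture itself for graphs with at most one simple integer eigenvalue, and for connected graphs of sufficiently large order and girth, including all but finitely many trees. The general case remains open.
\end{abstract}

\begin{keyword}main eigenvalue \sep switching \sep signed graph \sep hyperplane arrangement
\MSC[2020] 05C50 \sep 05C22 \sep 52C35
\end{keyword}

\maketitle

\section{Introduction}

An eigenvalue of a graph or a signed graph is called main if it has an eigenvector whose entries have nonzero sum. For a survey of main eigenvalues, see \cite{Rowlinson}. O'Rourke and Touri \cite{OT} proved that for almost all graphs, every eigenvalue is main. Switching a graph, that is, negating the edges of a cut, preserves the eigenvalues but may change which of them are main. Akbari, Fran\c{c}a, Ghasemian, Javarsineh and de Lima proposed the following.

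\begin{conj}\cite{AFGJL}\label{conj}
Every connected graph other than $K_2$ and $K_4-e$ has a switching in which all eigenvalues are main.
\end{conj}

The conjecture was verified in \cite{AFGJL} for graphs with at most $9$ vertices and for several families, including vertex-transitive graphs, distance-regular graphs, paths and double stars. Further families, such as complete multipartite graphs and harmonic trees, were treated in \cite{SY}. For general graphs, the strongest result is due to Akbari, Kumar, Mohar and Pragada \cite{AKMP}. For a graph with $n$ vertices and $d$ distinct eigenvalues, they found a switching with $O(d/(\log d)^{1/4})$ distinct non-main eigenvalues, and a switching with $O(n/(\log n)^{1/4})$ non-main eigenvalues counted with multiplicity.

Here we show that a single switching can make all irrational eigenvalues and all multiple eigenvalues main, while leaving fewer than $4d^{2/3}$ eigenvalues non-main in either count. (See Theorem \ref{thm:main}.) This proves the conjecture for graphs with at most one simple integer eigenvalue. Both $K_2$ and $K_4-e$ have exactly two. To obtain the result, we treat algebraically conjugate eigenvalues together, and we derive the required sign vector from the cohomology of a hyperplane arrangement, using a theorem of Esnault, Schechtman and Viehweg \cite{ESV}.

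For sparse graphs we get more. The number of non-main eigenvalues can be bounded in terms of the maximum average degree alone, and by an absolute constant if there is no $4$-cycle. (See Theorem \ref{thm:sparse}.) The conjecture holds for connected graphs of sufficiently large order and girth. (See Theorem \ref{thm:girth}.) We do not settle Conjecture \ref{conj} in general, and at the end of the paper we describe the case that is left.

\subsection{Preliminaries on graphs and eigenvalues}

All graphs are finite and simple. We let $G$ be a graph with vertex set $V$ and adjacency matrix $A$. An eigenvalue is \emph{simple} if it has multiplicity one. The constants implied by the $O(\cdot)$ notation are absolute.

A vector $s\in\{-1,1\}^V$ defines the \emph{switching} $G^s$, which is the signed graph with adjacency matrix $D_sAD_s$, where $D_s$ is the diagonal matrix with diagonal $s$. The eigenvectors of $G^s$ are the vectors $D_sx$, where $x$ is an eigenvector of $A$. Hence $\lambda$ is main in $G^s$ if and only if $s$ is not orthogonal to the $\lambda$-eigenspace of $A$.

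By a \emph{class} we mean the set of roots of a monic irreducible factor of the characteristic polynomial of $A$ over $\mathbb{Q}$. For a class $\Lambda$, let $U_\Lambda\subseteq\mathbb{R}^V$ be the sum of the eigenspaces of the members of $\Lambda$. We call $\dim U_\Lambda$ the \emph{dimension} of the class. A class has dimension one exactly if it consists of a simple integer eigenvalue. It has dimension two exactly if it consists of an integer eigenvalue of multiplicity two, or of two conjugate simple quadratic irrationals.

\begin{prop}\label{p:galois}
If $s\in\{-1,1\}^V$ is not orthogonal to $U_\Lambda$, then every member of $\Lambda$ is main in $G^s$.
\end{prop}
\begin{proof}
Suppose that $s$ is orthogonal to the eigenspace of some $\lambda\in\Lambda$. This eigenspace has a basis with entries in $\mathbb{Q}(\lambda)$. For any $\lambda'\in\Lambda$, the field isomorphism sending $\lambda$ to $\lambda'$ fixes $A$ and $s$. It therefore maps this basis to a basis of the eigenspace of $\lambda'$ that is orthogonal to $s$. Hence $s$ is orthogonal to $U_\Lambda$.
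\end{proof}

For each class $\Lambda$, we fix a vector $u_\Lambda\in U_\Lambda$ whose support contains the support of every vector of $U_\Lambda$. A generic vector has this property. For a family $J$ of classes, we write
$$\supp(J)=\bigcup_{\Lambda\in J}\supp(u_\Lambda),$$
and we denote by $H_J$ the subgraph of $G$ induced by $\supp(J)$.

An eigenvector that belongs to a class in $J$ vanishes outside $\supp(J)$, so it restricts to an eigenvector of $H_J$ with the same eigenvalue. Also, the spaces $U_\Lambda$ are mutually orthogonal, which gives
\begin{equation}\label{eq:dim}
|\supp(J)|\geq\sum_{\Lambda\in J}\dim U_\Lambda.
\end{equation}

We will repeatedly use that the squares of the eigenvalues of a graph $H$ sum to $2|E(H)|$. The squares of $a$ distinct integers sum to at least $(a^3-a)/12$. Hence if $H$ has $a$ distinct integer eigenvalues, then
\begin{equation}\label{eq:integers}
a^3-a\leq 24|E(H)|\leq 12|V(H)|^2.
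\end{equation}

\section{General graphs}

In this section we prove our main result.

\begin{thm}\label{thm:main}
Let $G$ be a graph with $d$ distinct eigenvalues. Then $G$ has a switching in which every non-main eigenvalue is a simple integer eigenvalue, and the number of non-main eigenvalues is less than $4d^{2/3}$. If $G$ has at most one simple integer eigenvalue, then it has a switching in which all eigenvalues are main.
\end{thm}

By Proposition \ref{p:galois}, we are looking for a vertex of the cube $\{-1,1\}^V$ that avoids the hyperplanes $u_\Lambda^\perp$. For covers of the cube by hyperplanes in general, see \cite{LR}. We will use the following sufficient condition.

\begin{prop}\label{p:avoid}
Let $u_1,\dots,u_k\in\mathbb{R}^V$. Suppose that for each $1\leq t\leq k$, the supports of any $t$ of these vectors together contain at least $2t-1$ elements. Then there is an $s\in\{-1,1\}^V$ with $s\cdot u_i\neq 0$ for all $i$.
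\end{prop}

We postpone the proof to the end of the section, and first explain how Theorem \ref{thm:main} follows. Call a family $J$ of classes \emph{crowded} if $|\supp(J)|\leq 2|J|$. The empty family is crowded.

\begin{lemma}\label{l:crowded}
For every graph $G$ there is a crowded family $J$ with the following property. If $J$ contains $r$ classes of dimension one, then $G$ has a switching with at most $\max\{r-1,0\}$ non-main eigenvalues, and each of them forms a one-dimensional class of $J$.
\end{lemma}
\begin{proof}
Choose $J$ so that $2|J|-|\supp(J)|$ is maximal. Comparison with the empty family shows that $J$ is crowded. If $K$ is a family disjoint from $J$, then comparison with $J\cup K$ gives
\begin{equation}\label{eq:outside}
|\supp(K)\setminus\supp(J)|\geq 2|K|.
\end{equation}

If $r\geq 1$, discard $r-1$ of the one-dimensional classes of $J$. Let $K$ be any family of classes that were not discarded. At most one member of $K\cap J$ has dimension one, so \eqref{eq:dim} gives $|\supp(K\cap J)|\geq 2|K\cap J|-1$. Applying \eqref{eq:outside} to $K\setminus J$, we get
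$$|\supp(K)|\geq|\supp(K\cap J)|+|\supp(K\setminus J)\setminus\supp(J)|\geq 2|K|-1.$$
By Proposition \ref{p:avoid}, there is an $s$ with $s\cdot u_\Lambda\neq 0$ for every class $\Lambda$ that was not discarded. By Proposition \ref{p:galois}, all members of these classes are main in $G^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J$ and $r$ from Lemma \ref{l:crowded}. Everything follows from the lemma once we show that $r<4d^{2/3}$.

The graph $H_J$ has at most $2|J|\leq 2d$ vertices and at least $r$ distinct integer eigenvalues. Hence $r^3-r\leq 48d^2$ by \eqref{eq:integers}. If we had $r\geq 4d^{2/3}\geq 4$, then $r^3-r\geq\frac{15}{16}r^3\geq 60d^2$, which is a contradiction.
\end{proof}

The bound can be refined, because classes of dimension at least three cannot dominate a crowded family.

\begin{claim}\label{cl:small}
A crowded family contains at most as many classes of dimension at least three as classes of dimension one.
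\end{claim}
\begin{proof}
For a crowded family $J$, inequality \eqref{eq:dim} gives $\sum_{\Lambda\in J}(\dim U_\Lambda-2)\leq 0$.
\end{proof}

\begin{cor}\label{cor:quadratic}
If $G$ has $q$ conjugate pairs of simple quadratic irrational eigenvalues, then it has a switching with $O(1+q^{2/3})$ non-main eigenvalues. In particular, every integral graph has a switching with $O(1)$ non-main eigenvalues.
\end{cor}
\begin{proof}
Take $J$ and $r$ from Lemma \ref{l:crowded}. Let $a\geq r$ be the number of classes in $J$ that consist of an integer and have dimension at most two. By Claim \ref{cl:small}, we have $|J|\leq a+q+r\leq 2a+q$. So $H_J$ has at most $4a+2q$ vertices, and \eqref{eq:integers} gives $a^3-a\leq 12(4a+2q)^2$. Hence $r\leq a=O(1+q^{2/3})$.
\end{proof}

It remains to prove Proposition \ref{p:avoid}. Following Alon and Tarsi \cite{AT}, we will do so by finding a nonzero permanent. The permanent will come from a period integral. For this, we recall some facts about hyperplane arrangements.

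Let $\mathcal{A}$ be a finite nonempty set of hyperplanes in the complex projective space $\mathbb{P}^m$, where $m\geq 1$. A \emph{flat} is a nonempty intersection of one or more of these hyperplanes. Let $\pi\colon X\to\mathbb{P}^m$ be obtained by blowing up the strict transforms of the flats of codimension at least two, in order of increasing dimension. Then $X$ is smooth and projective, and the preimage $D$ of the union of the hyperplanes is a simple normal crossing divisor. It has one component $D_Z$ for each flat $Z$, and $\pi(D_Z)=Z$ (see \cite{DCP}). A local equation of a hyperplane vanishes along $D_Z$ to order one if the hyperplane contains $Z$, and to order zero otherwise. The Jacobian of $\pi$ vanishes along $D_Z$ to order $\codim Z-1$.

We work in the analytic topology. We denote by $\Omega^p(\log D)$ the sheaf of $p$-forms on $X$ with logarithmic poles along $D$, and we write $\dlog f=df/f$. The following consequence of theorems of Brieskorn \cite{Brieskorn} and Deligne \cite{Deligne} appears in \cite{ESV}.

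\begin{thm}\cite{ESV}\label{thm:ESV}
We have $H^q(X,\Omega^p(\log D))=0$ for all $p\geq 0$ and $q>0$. Choose a linear equation for each hyperplane of $\mathcal{A}$, and let $h_0$ be one of them. Then $H^0(X,\Omega^m(\log D))$ is spanned by the forms
$$\dlog(h_1/h_0)\wedge\dots\wedge\dlog(h_m/h_0),$$
where $h_0,h_1,\dots,h_m$ are linearly independent and are among the chosen equations.
\end{thm}

For a vector $b=(b_Z)$ of integers indexed by the flats, put
$$\mathcal{K}^p(b)=\Omega^p(\log D)\Big(-\sum_Z b_ZD_Z\Big).$$
These sheaves form a complex $\mathcal{K}^\bullet(b)$ under exterior differentiation. The next lemma is standard (see \cite[\S 2]{EV}), and we give its short proof.

\begin{lemma}\label{l:quasi}
Suppose that $b_Z\neq 0$, and let $b'$ be obtained from $b$ by increasing $b_Z$ by one. Then the inclusion $\mathcal{K}^\bullet(b')\subseteq\mathcal{K}^\bullet(b)$ is a quasi-isomorphism.
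\end{lemma}
\begin{proof}
The quotient complex is supported on $D_Z$. Near a point of $D_Z$, take coordinates $t_1,\dots,t_m$ in which $D$ is a union of coordinate hyperplanes and $D_Z=\{t_1=0\}$. Let $\iota$ be contraction with $t_1\partial/\partial t_1$. It preserves both complexes. The Lie derivative $d\iota+\iota d$ acts on the quotient as multiplication by $b_Z$. As $b_Z\neq 0$, the quotient is exact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:avoid}]
The case $k\leq 1$ is clear, so let $k\geq 2$. It is enough to find a set $T\subseteq V$ of size $k$ such that the permanent of the matrix $(u_i(v))_{1\leq i\leq k,\,v\in T}$ is nonzero. Indeed, this permanent is the average of
$$\prod_{v\in T}s(v)\cdot\prod_{i=1}^k(s\cdot u_i)$$
over all $s\in\{-1,1\}^V$.

We first select $2k-1$ coordinates. Add a new element $*$ to every support. By Hall's theorem, we can choose two elements from each enlarged support so that all $2k$ chosen elements are distinct. Delete $*$ if it was chosen, and otherwise delete an arbitrary chosen element. We obtain a set $W\subseteq V$ of size $2k-1$. Every element of $W$ lies in some support, and any $t$ of the supports together contain at least $2t-1$ elements of $W$.

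For $v\in W$, define the nonzero linear form
$$L_v(z)=\sum_{i=1}^k u_i(v)z_i.$$
The permanent belonging to a $k$-element set $T\subseteq W$ is the coefficient of $z_1\cdots z_k$ in $\prod_{v\in T}L_v$. Let $L_*$ be a further linear form, with all coefficients nonzero, that is not proportional to any $L_v$. Let $m=k-1$, and let $\mathcal{A}$ consist of the hyperplanes of $\mathbb{P}^m$ defined by $L_*$, the forms $L_v$ and the coordinates $z_i$. If several of these forms define the same hyperplane, we choose one of them as its equation. Consider the rational function
$$R=\frac{L_*\prod_{v\in W}L_v}{(z_1\cdots z_k)^2}$$
on $\mathbb{P}^m$. Its order along $D_Z$ is
$$w_Z=|\{v\in W\cup\{*\}: L_v|_Z=0\}|-2\,|\{i: z_i|_Z=0\}|.$$
In particular, $\mathcal{K}^p(w)=R\cdot\Omega^p(\log D)$.

Call $Z$ a \emph{coordinate flat} if $Z=\{z_i=0\text{ for all }i\in I\}$ for some nonempty proper subset $I$ of $\{1,\dots,k\}$. We claim that $w_Z\leq 0$ in this case. The form $L_*$ does not vanish on $Z$. For $v\in W$, the form $L_v$ vanishes on $Z$ only if $u_i(v)=0$ for every $i\notin I$. The number of such $v$ is at most
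$$(2k-1)-\big(2(k-|I|)-1\big)=2|I|,$$
which proves the claim.

Now put $b_Z=\min\{w_Z,1\}$ for every flat $Z$, and let
$$\omega=\dlog(z_2/z_1)\wedge\dots\wedge\dlog(z_k/z_1).$$
This is a global section of $\Omega^m(\log D)$. We show that it is also a global section of $\mathcal{K}^m(b)$. For this we need that $\omega$ has no pole along $D_Z$ whenever $w_Z>0$. By the previous paragraph, such a $Z$ is not a coordinate flat. So if exactly $c$ coordinate hyperplanes contain $Z$, then $\codim Z\geq c+1$. The order of $\omega$ along $D_Z$ is $\codim Z-1-c\geq 0$, as required. Being of top degree, $\omega$ is closed, so it defines a class in the hypercohomology group $\mathbb{H}^m(X,\mathcal{K}^\bullet(b))$.

We can pass from $b$ to $w$ by repeatedly increasing a positive entry by one. By Lemma \ref{l:quasi}, the inclusion $\mathcal{K}^\bullet(w)\subseteq\mathcal{K}^\bullet(b)$ is therefore a quasi-isomorphism. The sheaves $\mathcal{K}^p(w)$ are isomorphic to $\Omega^p(\log D)$, so by Theorem \ref{thm:ESV} they have no higher cohomology. Hence every class in $\mathbb{H}^m(X,\mathcal{K}^\bullet(w))$ is represented by a global section of $\mathcal{K}^m(w)$. We conclude that there is an $\eta\in H^0(X,\Omega^m(\log D))$ such that
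\begin{equation}\label{eq:same}
[\omega]=[R\eta]\quad\text{in }\mathbb{H}^m(X,\mathcal{K}^\bullet(b)).
\end{equation}

Let us describe $R\eta$ using Theorem \ref{thm:ESV} with $h_0=L_*$. The form $\dlog(h_1/L_*)\wedge\dots\wedge\dlog(h_m/L_*)$ is a constant multiple of
$$\frac{z_1\cdots z_k}{L_*h_1\cdots h_m}\,\omega.$$
Here $h_1,\dots,h_m$ consist of the forms $L_v$ with $v$ in some set $B\subseteq W$ and the coordinates $z_i$ with $i$ in some set $C$, where $|B|+|C|=k-1$. Thus $R\eta=F\omega$, where $F$ is a linear combination of the Laurent polynomials
$$F_{B,C}=\frac{\prod_{v\in W\setminus B}L_v}{z_1\cdots z_k\prod_{i\in C}z_i}.$$

Next, we show that the constant term of $F$ is $1$. Let $Y\subseteq\mathbb{P}^m$ be the set where all coordinates are nonzero, and let $X_0=\pi^{-1}(Y)$. If $D_Z$ meets $X_0$, then $Z$ lies in no coordinate hyperplane, so $w_Z\geq 1$ and $b_Z=1$. Therefore, over $X_0$, the complex $\mathcal{K}^\bullet(b)$ is a subcomplex of the holomorphic de Rham complex. By \eqref{eq:same}, the pullback of $(1-F)\omega$ has class zero in $H^m(X_0,\mathbb{C})$. The map $X_0\to Y$ is a proper map of degree one between oriented manifolds, so pullback along it is injective on cohomology. Hence $(1-F)\omega$ has class zero in $H^m(Y,\mathbb{C})$. Integrating over the torus $|z_1|=\dots=|z_k|$ in $Y$, we find that $1-F$ has constant term zero.

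It follows that some $F_{B,C}$ has a nonzero constant term. In other words, the monomial $z_1\cdots z_k\prod_{i\in C}z_i$ has a nonzero coefficient in $\prod_{v\in W\setminus B}L_v$, which is a product of $k+|C|$ linear forms. Differentiate this product once with respect to each $z_i$ with $i\in C$. In the result, $z_1\cdots z_k$ has a nonzero coefficient. By the product rule, the result is a linear combination of the polynomials $\prod_{v\in T}L_v$ with $T\subseteq W$ and $|T|=k$. So $z_1\cdots z_k$ has a nonzero coefficient in one of these, which gives the required permanent.
\end{proof}

\section{Sparse graphs}

In this section, we show that for sparse graphs the number of non-main eigenvalues does not need to grow with the order.

\begin{thm}\label{thm:sparse}
Let $\delta\geq 1$. If every subgraph of $G$ has average degree at most $\delta$, then $G$ has a switching with $O(\delta^{5/6})$ non-main eigenvalues. Every $C_4$-free graph has a switching with $O(1)$ non-main eigenvalues.
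\end{thm}

The first statement applies for example to planar graphs, with $\delta=6$. When the girth is large, we can remove the remaining exceptions too.

\begin{thm}\label{thm:girth}
There is a constant $g$ such that every connected graph with at least $g$ vertices and no cycle shorter than $g$ has a switching in which all eigenvalues are main. In particular, Conjecture \ref{conj} holds for all but finitely many trees.
\end{thm}

Both proofs use that a large crowded family forces many edges.

\begin{lemma}\label{l:dense}
Let $J$ be a crowded family with $N=|\supp(J)|\geq 88$. Then $2|E(H_J)|\geq N^{5/3}/160$.
\end{lemma}
\begin{proof}
Let $y$ be the number of classes of dimension at most two in $J$. By Claim \ref{cl:small}, we have $y\geq|J|/2\geq N/4\geq 22$. These classes are the root sets of distinct monic integer polynomials of degree at most two.

For $M\geq 1$, let us count such polynomials whose roots are real and have sum of squares at most $M$. There are at most $2\sqrt M+1$ of degree one. If $x^2+\alpha x+\beta$ is such a polynomial, then $|\alpha|\leq\sqrt{2M}$ and $|\beta|\leq M/2$. So the total is at most
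$$2\sqrt M+1+(2\sqrt{2M}+1)(M+1)\leq 11M^{3/2}.$$
Take $M=(y/22)^{2/3}$. Then for at least $y/2$ of our classes, the sum of the squares of the members exceeds $M$. All these members are eigenvalues of $H_J$, so
$$2|E(H_J)|\geq\frac y2\Big(\frac y{22}\Big)^{2/3}\geq\frac N8\Big(\frac N{88}\Big)^{2/3}\geq\frac{N^{5/3}}{160}.\qedhere$$
\end{proof}

\begin{cor}\label{cor:bounded}
There is a constant $N_0$ such that every crowded family $J$ in a $C_4$-free graph has $|\supp(J)|\leq N_0$.
\end{cor}
\begin{proof}
A $C_4$-free graph with $N$ vertices has $O(N^{3/2})$ edges \cite{KST}. For large $N$, this contradicts Lemma \ref{l:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $J$ and $r$ from Lemma \ref{l:crowded}, and let $N=|\supp(J)|$. In the first case, $2|E(H_J)|\leq\delta N$, so Lemma \ref{l:dense} gives $N=O(\delta^{3/2})$. By \eqref{eq:integers}, we get $r^3-r\leq 12\delta N=O(\delta^{5/2})$, and hence $r=O(\delta^{5/6})$. In the second case, $r\leq N\leq N_0$ by \eqref{eq:dim} and Corollary \ref{cor:bounded}.
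\end{proof}

For Theorem \ref{thm:girth}, we need to look more closely at the eigenvalues of a forest. Define the \emph{orbit} of an eigenvalue $\lambda$ of a forest to be the set of algebraic conjugates of $\lambda$ and of $-\lambda$. An orbit is the union of at most two classes. Since the spectrum of a forest is symmetric about zero, the members of an orbit are eigenvalues of the same multiplicity. We denote by $\tau(O)$ the sum of the squares of the members of an orbit $O$, and we put $\varphi=(1+\sqrt5)/2$.

\begin{claim}\label{cl:orbits}
Every orbit $O$ that is not in the following table has $\tau(O)\geq 8$.
$$
\begin{array}{c|ccccc}
O&\{0\}&\{\pm1\}&\{\pm\sqrt2\}&\{\pm\sqrt3\}&\{\pm\varphi,\pm\varphi^{-1}\}\\ \hline
\tau(O)&0&2&4&6&6\\
\text{number of classes}&1&2&1&1&2
\end{array}
$$
\end{claim}
\begin{proof}
Let $O$ be the orbit of $\lambda\neq 0$. Then $\mu=\lambda^2$ is an algebraic integer whose conjugates are all positive. If its degree is $e$ and its trace is $t$, then $\tau(O)=2t$. The product of the conjugates of $\mu$ is at least $1$. By the inequality of arithmetic and geometric means, $t\geq e$, with equality only for $\mu=1$. So if $t\leq 3$, then either $\mu\in\{1,2,3\}$, or $e=2$ and $t=3$. In the latter case, $\mu$ is a root of $x^2-3x+1$, that is, $\mu=\varphi^{\pm2}$.
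\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Let $g=\max\{5,N_0+2\}$, and suppose that $G$ satisfies the assumptions but has no switching in which all eigenvalues are main. By Propositions \ref{p:galois} and \ref{p:avoid}, there is a nonempty family $J$ of classes such that $N=|\supp(J)|\leq 2|J|-2$. Write $H=H_J$.

By Corollary \ref{cor:bounded}, we have $N\leq g-2$. Hence $H$ is a forest, $H\neq G$, and a vertex outside $H$ has at most one neighbor in each component of $H$. As $G$ is connected, each component of $H$ has a neighbor outside $H$.

Let $c$ be the number of components of $H$. We claim that $c\geq 2$. Take a vertex $v$ of $H$ with a neighbor $v'$ outside $H$. Some eigenvector $x$ belonging to a class of $J$ has $x(v)\neq 0$. Since $x(v')=0$, the entries of $x$ on the neighbors of $v'$ sum to zero. So $v'$ has a second neighbor in $H$, and this neighbor lies in another component.

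For an orbit $O$ of $H$, let $m(O)\geq 1$ be the multiplicity of its members in $H$, and let $j(O)$ be the number of classes of $J$ contained in $O$. Put
$$\gamma(O)=4j(O)-m(O)\tau(O).$$
The forest $H$ has $N-c$ edges, so summing over its orbits gives
\begin{equation}\label{eq:gain}
\sum_O\gamma(O)=4|J|-2(N-c)\geq 4+2c\geq 8.
\end{equation}
By Claim \ref{cl:orbits}, only three orbits can contribute a positive amount. These are the orbits of $0$, $1$ and $\varphi$, which contribute at most $4$, $6$ and $2$, respectively. In particular, $H$ has an edge, so its largest eigenvalue $\rho$ is at least $1$.

Let $O_\rho$ be the orbit of $\rho$. We claim that
\begin{equation}\label{eq:perron}
m(O_\rho)\geq 2\quad\text{or}\quad j(O_\rho)=0.
\end{equation}
Suppose that both fail. Then $G$ has an eigenvector $x$ for $\rho$ or for $-\rho$ that vanishes outside $H$, and this eigenvalue is simple in $H$. By the Perron--Frobenius theorem and bipartiteness, $x$ is nonzero at every vertex of one component of $H$ and zero elsewhere. A vertex outside $H$ that is adjacent to this component has exactly one neighbor in it. The eigenvalue equation fails at this vertex, which proves \eqref{eq:perron}.

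We now use \eqref{eq:perron} and Claim \ref{cl:orbits} to contradict \eqref{eq:gain} for every value of $\rho$.

If $\rho=\sqrt2$ or $\rho=\varphi$, then $\gamma(O_\rho)\leq-4$. In the first case $\varphi$ is not an eigenvalue of $H$, and in the second case its orbit is $O_\rho$. So the sum in \eqref{eq:gain} is at most $4+6-4=6$.

If $\rho>1$ has any other value, then either $O_\rho=\{\pm\sqrt3\}$ or $\tau(O_\rho)\geq 8$. In both cases $\gamma(O_\rho)\leq-6$, so the sum is at most $4+6+2-6=6$.

Finally, let $\rho=1$. Then every component of $H$ is $K_1$ or $K_2$, and $\gamma(O_\rho)\leq 4$. The only other possible orbit is $\{0\}$, so the sum is at most $8$. By \eqref{eq:gain}, equality must hold throughout. This forces $c=2$ and $m(O_\rho)=2$, and it forces $0$ to be an eigenvalue of $H$. But the first two conditions mean that $H$ consists of two disjoint edges, and then $0$ is not an eigenvalue.
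\end{proof}

Let us summarize what is left of Conjecture \ref{conj}. By Proposition \ref{p:avoid}, a counterexample must have a nonempty family $J$ of classes with $|\supp(J)|\leq 2|J|-2$. By \eqref{eq:dim}, this family contains at least two simple integer eigenvalues. If $J$ is large, then Claim \ref{cl:small} and \eqref{eq:integers} show that all but $O(|J|^{2/3})$ of its classes are pairs of simple quadratic irrationals. By Lemma \ref{l:dense}, the graph $H_J$ then has at least a constant times $|J|^{5/3}$ edges.

We note that the existence of such a family does not by itself make a graph a counterexample, since the condition of Proposition \ref{p:avoid} is only sufficient. We do not know whether the bound $4d^{2/3}$ of Theorem \ref{thm:main} can be replaced by a constant for all graphs.

\end{document}
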